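\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[The width of outer commutator words]{The width of outer commutator words in finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$p$-groups, outer commutator words, verbal width}
\subjclass[2020]{20D15, 20F12, 20F14, 20E18}

\begin{document}

\begin{abstract}
Let $w$ be an outer commutator word and let $G$ be a finite $p$-group with $p$ odd.
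We prove that if $w(G)$ can be generated by $d$ elements, then every element of $w(G)$ is a product of at most $2d\log_2d+4d$ values of $w$.
This bound depends neither on the word nor on the prime, and it is optimal up to logarithmic factors.
If $w(G)$ is cyclic, two values suffice, and nine suffice for $p=2$.
For $p$ large in terms of $w$, almost all elements of a cyclic $w(G)$ are single values, and all of them are if $w$ is a derived word or, more generally, a polynilpotent word.
We also obtain the corresponding width bounds for pro-$p$ groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $w=w(x_1,\ldots,x_n)$ be a group word and let $G$ be a group.
The elements $w(g_1,\ldots,g_n)$ with $g_i\in G$ are the $w$-values of $G$.
They form a set $G_w$, which generates the verbal subgroup $w(G)$.
We consider \emph{outer commutator words}: a single variable is such a word, and so is $[\alpha,\beta]$ whenever $\alpha$ and $\beta$ are outer commutator words with no variable in common.
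The main examples are the lower central words $\gamma_r$ and the derived words $\delta_k$, whose verbal subgroups are $\gamma_r(G)$ and $G^{(k)}$.
For an outer commutator word the set $G_w$ is closed under inversion, and the \emph{width} of $w$ in $G$ is the least $m$ such that every element of $w(G)$ is a product of at most $m$ values.

In non-abelian finite simple groups all outer commutator words have width $1$, by the solution of the Ore Conjecture \cite{LOST}.
For finite $p$-groups, much work has gone into the relation between the width and the number of generators of the verbal subgroup.
After results of Rodney \cite{R} and Guralnick \cite{G}, Fern\'andez-Alcober and de las Heras \cite{FH} showed that $G'$ consists of commutators if it is $2$-generator, and de las Heras \cite{H} extended this to three generators for $p\ge5$.
Lower central words were studied by Dark and Newell \cite{DN} and by Guralnick \cite{G2}.
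De las Heras and Morigi \cite{HM} then proved that $\gamma_r(G)=G_{\gamma_r}$ when $\gamma_r(G)$ is cyclic, and also when it is $2$-generator and $p$ is odd.
Nilpotency is essential in these results: Macdonald \cite{M} showed that the commutator word has unbounded width in groups with cyclic derived subgroup.

For other outer commutator words little is known, even when $w(G)$ is cyclic.
The question whether $w(G)=G_w$ is considered in de las Heras's thesis \cite{T}, where, as far as we know, the case settled is that of $\delta_2$ with $G''$ cyclic and $p$ odd.
The width of $\delta_2$ in finite $p$-groups cannot be bounded in terms of the number of generators of $G$ (see \cite{J}).
A bound in terms of $w$ and of the number $d$ of generators of $w(G)$ can be deduced from a theorem of Fern\'andez-Alcober and Morigi \cite[Theorem B]{FM}, but it grows with the word; for $\delta_k$ it is of order $2^kd$.

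Our main result removes the dependence on the word.

\begin{theoremA}
Let $w$ be an outer commutator word and let $G$ be a finite $p$-group with $p$ odd.
If $w(G)$ can be generated by $d\ge1$ elements, then the width of $w$ in $G$ is at most
$$
2d\log_2d+4d.
$$
If $p>2d$, then the width is at most $3d$, and it is at most $2d$ if in addition $w(G)$ is abelian.
\end{theoremA}

No bound valid for all outer commutator words can be of smaller order than $d/\log d$ (Remark \ref{remark lower}).
In the cyclic case we can say more.
Call a word \emph{polynilpotent} if it is a variable, or has the form $[v_1,\ldots,v_r]$ where the $v_i$ are copies of one polynilpotent word in disjoint sets of variables.
All the words $\gamma_r$ and $\delta_k$ are polynilpotent.
We always number the variables of a word from left to right.

\begin{theoremB}
Let $w$ be an outer commutator word in $n$ variables and let $G$ be a finite $p$-group such that $w(G)$ is cyclic.
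\begin{enumerate}
\item The width of $w$ in $G$ is at most $2$ if $p$ is odd, and at most $9$ if $p=2$.
\item We have $|G_w|\ge\big(1-n(n-1)/p\big)\,|w(G)|$.
\item Suppose that $w=[\alpha,\beta]$, where $\alpha$ is a polynilpotent word in $m$ variables and $\beta$ is arbitrary.
If $p$ is odd and $p>m(m-1)$, then there exist $g_2,\ldots,g_n\in G$ such that
$$
w(G)=\{w(g,g_2,\ldots,g_n)\mid g\in G\}.
$$
\end{enumerate}
\end{theoremB}

Part (iii) applies to every polynilpotent word with $n\ge2$.
For instance, if $k\ge 2$, $p>4^{k-1}$ and $G^{(k)}$ is cyclic, then every element of $G^{(k)}$ is a $\delta_k$-value.
We have not been able to decide whether a cyclic verbal subgroup consists of values for every outer commutator word and every prime, nor whether there is a bound as in Theorem A for $p=2$ and $d\ge2$.

Since the bounds do not depend on the order of the group, they carry over to inverse limits.

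\begin{theoremC}
Theorem A and parts \textup{(i)} and \textup{(iii)} of Theorem B hold for pro-$p$ groups, provided that $w(G)$ denotes the closed subgroup generated by $G_w$ and that generation is understood topologically.
\end{theoremC}

The method of \cite{FH,H,HM} is to move $p$-th powers inside a commutator with the Hall--Petresco identity.
For a general word we have no control over the error terms, and we argue differently.
We approximate a given element of $w(G)$ one $p$-adic digit at a time, restricting the arguments of $w$ to smaller and smaller cosets.
The key fact (Lemma \ref{lemma key}) is that, whatever the word, at most one of the $p$ choices of a digit can prevent the process from continuing.
In the cyclic case with $p$ odd, two values together can always avoid their bad digits.
In higher rank we must also keep all directions available at once, and for this we use Rado's theorem on independent transversals.

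\medskip

\textit{Notation and organization.\/}
We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.
Commutators are left-normed, and $[X,{}_r\,N]$ stands for $[X,N,\ldots,N]$ with $r$ copies of $N$.
The direct product of $n$ copies of $K$ is $K^{\times n}$, whereas $K^p$ is the subgroup generated by the $p$-th powers.
Once a position $j$ has been chosen, $(a,y)$ denotes the tuple with entry $a$ in position $j$ and with remaining entries $y$.

Section \ref{section preliminaries} contains the key lemma and some combinatorial tools, and Theorem A is proved in Section \ref{section A}.
The proof of Theorem B occupies Section \ref{section two}, on the width, and Section \ref{section large}, on large primes.
Theorem C is deduced in Section \ref{section pro}.

\section{Preliminaries}
\label{section preliminaries}

The first lemma is a variant of \cite[Lemma 2.8]{HM}.
We include the proof because we need the conjugating elements to be given by words.

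\begin{lemma}
\label{lemma separation}
Let $w(x_1,\ldots,x_n)$ be an outer commutator word and let $1\le j\le n$.
There exist words $c_1,\ldots,c_n$ in $x_1,\ldots,x_n$, all in the normal closure of $x_j$, such that for a new variable $z$ we have
$$
w(x_1,\ldots,x_jz,\ldots,x_n)=w(x_1,\ldots,x_n)\,w(x_1^{c_1},\ldots,z^{c_j},\ldots,x_n^{c_n}).
$$
\end{lemma}
\begin{proof}
For $n=1$ take $c_1=1$.
Let $w=[\alpha,\beta]$.
If $x_j$ occurs in $\beta$, then by induction the substitution $x_j\mapsto x_jz$ turns $\beta$ into $\beta\beta^*$, with $\beta^*$ of the required form, and
$$
[\alpha,\beta\beta^*]=w\,[\alpha^{\beta},\beta^*].
$$
If $x_j$ occurs in $\alpha$, we use instead
$$
[\alpha\alpha^*,\beta]=w\,[\alpha^*,\beta^{\alpha}]^{w}.
$$
Conjugating a word amounts to conjugating each of its variables, and an outer commutator word lies in the normal closure of each of its variables.
The result follows.
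\end{proof}

Until the end of Section \ref{section large}, $G$ is a finite $p$-group, $w$ is an outer commutator word in $n$ variables, and $\lambda$ is an epimorphism from $w(G)$ onto an abelian group $M$, written additively.
The kernel of $\lambda$ need not be normal in $G$.
We put
$$
f:G^{\times n}\longrightarrow M,\qquad f(g_1,\ldots,g_n)=\lambda(w(g_1,\ldots,g_n)).
$$
The image of $f$ generates $M$, and $f(1,y)=0$ in every position.
Writing $c=(c_1,\ldots,c_n)$ and conjugating in $G^{\times n}$, Lemma \ref{lemma separation} gives
\begin{equation}
\label{eq cocycle}
f(ab,y)=f(a,y)+f\big((b,y)^{c(a,y)}\big).
\end{equation}
If $a$ lies in a normal subgroup $K$, then so do all the entries of $c(a,y)$.
In that case $(b,y)^{c(a,y)}$ is congruent to $(b,y)$ modulo $[K,G]^{\times n}$.

\begin{definition}
For $K\trianglelefteq G$, a \emph{$K$-box} is a coset of $K^{\times n}$ in $G^{\times n}$.
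A \emph{box} is a $K$-box for some $K$.
The \emph{variation} of a box $B$ is the subgroup
$$
V(B)=\langle f(g)-f(g')\mid g,g'\in B\rangle
$$
of $M$.
An \emph{elementary difference} of a $K$-box $B$ is an element $f(ha,y)-f(a,y)$, in any position, with $(a,y)\in B$ and $h\in K$.
\end{definition}

Changing one entry at a time, we see that $V(B)$ is generated by the elementary differences of $B$.
Single points are boxes, and $V(G^{\times n})=M$.

\begin{lemma}
\label{lemma key}
Let $B$ be a $K$-box with $K\ne1$, and let $v=f(ha,y)-f(a,y)$ be an elementary difference of $B$.
Put $L=[K,G]K^p$, and for $t\in\Z$ let $B^t$ be the $L$-box containing $(h^ta,y)$.
Then $B^t\subsetneq B$, and $B^t$ depends only on $t$ modulo $p$.
If $t\not\equiv t'\pmod p$ and $U=V(B^t)+V(B^{t'})$, then:
\begin{enumerate}
\item $f(h^sa,y)\equiv f(a,y)+sv\pmod U$ for all $s\in\Z$.
\item $pv\in U$.
\end{enumerate}
\end{lemma}
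\begin{proof}
The first assertions hold because $L<K$ and $h^p\in L$.
Write $F(s)=f(h^sa,y)$.
Since $h^s\in K$, formula \eqref{eq cocycle} gives $F(s+t)=f(h^s,y)+f(g)$ for some $g\in B^t$.
Hence
$$
F(s+t)\equiv f(h^s,y)+F(t)\pmod U,
$$
and the same holds for $t'$.
Subtracting, we see that $F(s+e)-F(s)$ is independent of $s$ modulo $U$, where $e=t-t'$.
Since $e$ is prime to $p$, we have $h=h^{ee'}$ for some positive integer $e'$.
Therefore $F(s+1)-F(s)=F(s+ee')-F(s)$ is also independent of $s$ modulo $U$.
Its value at $s=0$ is $v$, which proves (i).
Finally, $pv\equiv F(t+p)-F(t)\pmod U$ by (i), and $F(t+p)-F(t)\in V(B^t)$.
\end{proof}

The next definition describes what can be reached by choosing digits one after another, when one value is forbidden at each step.

\begin{definition}
Let $E$ be a finite vector space over $\F_p$.
A subset $C$ of $E$ is \emph{thick} if either $C=E=0$, or there is a hyperplane $E_0$ of $E$ such that at least $p-1$ cosets of $E_0$ meet $C$ in a translate of a thick subset of $E_0$.
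\end{definition}

Clearly a thick set has at least $(p-1)^{\dim E}$ elements.
Part (ii) of the following lemma is in the spirit of the logarithmic bound for additive bases of Alon, Linial and Meshulam \cite{ALM}.

\begin{lemma}
\label{lemma thick}
Let $p$ be odd and let $E$ be a vector space over $\F_p$ of dimension at most $d$.
\begin{enumerate}
\item If $A,C\subseteq E$ and $C$ is thick, then $|A+C|^2\ge|A|\,|E|$.
\item If $j\ge1$ and $2^jp>4d$, then the sum of any $2j$ thick subsets of $E$ is $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (i) by induction on $\dim E$, the case $E=0$ being trivial.
Let $E_0$ be as in the definition, fix $p-1$ cosets with the stated property, and call them good.
Let $X$ and $Y$ be two distinct cosets of $E_0$ containing the largest and the second largest number of elements of $A$, say $a$ and $b$.
Thus $a\ge b$ and $|A|\le a+(p-1)b$.
By induction, each of the $p-1$ cosets obtained by adding a good coset to $X$ contains at least $\sqrt{a|E_0|}$ elements of $A+C$.
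The remaining coset is the sum of $Y$ and a good coset, so it contains at least $\sqrt{b|E_0|}$ of them.
Therefore
\begin{align*}
\frac{|A+C|^2}{|E_0|}&\ge\big((p-1)\sqrt a+\sqrt b\big)^2\ge(p-1)^2a+(2p-1)b\\
&=p\big(a+(p-1)b\big)+(p^2-3p+1)(a-b)\ge p|A|,
\end{align*}
since $p\ge3$.
This proves (i).

By (i), the proportion of $E$ covered by a sum of $j$ thick sets is at least
$$
(1-1/p)^{d/2^{j-1}}>(1-1/p)^{p/2}\ge1/2,
$$
where the last step is Bernoulli's inequality.
The sum of two subsets with more than $|E|/2$ elements each is $E$, and (ii) follows.
\end{proof}

We will use Rado's theorem \cite{Ra} in the following form.
The original statement is the case $q=r$, and the general case reduces to it by adjoining the same $r-q$ new independent vectors to every set.

\begin{lemma}
\label{lemma rado}
Let $S_1,\ldots,S_r$ be finite subsets of a vector space and let $0\le q\le r$.
Suppose that for every $J\subseteq\{1,\ldots,r\}$ the span of $\bigcup_{i\in J}S_i$ has dimension at least $q-(r-|J|)$.
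Then one can choose $q$ linearly independent vectors from sets $S_i$ with distinct indices.
\end{lemma}

Our last preliminary result is standard (compare \cite[Section 1.2]{S}).
It reduces Theorem A to a statement about $w(G)/w(G)'$.

\begin{lemma}
\label{lemma conjugates}
Let $N=\langle u_1,\ldots,u_d\rangle$ be a nilpotent group.
Then every element of the coset $u_1\cdots u_dN'$ has the form $u_1^{g_1}\cdots u_d^{g_d}$ with $g_i\in N$.
\end{lemma}
\begin{proof}
We may assume that $N$ has class $c\ge2$.
By induction on $c$, the given element is $u_1^{g_1}\cdots u_d^{g_d}z$ with $z\in\gamma_c(N)$.
The commutator map $N\times\gamma_{c-1}(N)\to\gamma_c(N)$ is bilinear, so $z=[u_1,h_1]\cdots[u_d,h_d]$ for some $h_i\in\gamma_{c-1}(N)$.
These commutators are central, so the element equals $u_1^{h_1g_1}\cdots u_d^{h_dg_d}$.
\end{proof}

\section{Proof of Theorem A}
\label{section A}

In this section $p$ is odd and $M$ can be generated by $d$ elements, so that the same is true of all its subgroups.
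Let $j$ be the least positive integer with $2^jp>4d$, and put
$$
k=2j,\qquad r=kd.
$$
We will show that every element of $M$ is a sum of $r$ values of $f$.
To do so we shrink $r$ boxes step by step, preserving the following condition.

\begin{definition}
Let $V\le M$.
A family of boxes $B_1,\ldots,B_r$ is \emph{admissible for $V$} if $V(B_i)\le V$ for all $i$ and, for every subgroup $W$ with $pV\le W\le V$, the set
$$
I(W)=\{i\mid V(B_i)\not\le W\}
$$
has at least $k\dim(V/W)$ elements.
We say that such a subgroup $W$ is \emph{tight} if $|I(W)|=k\dim(V/W)$.
The family is \emph{minimal} if it ceases to be admissible for $V$ whenever one box is replaced by a box properly contained in it.
\end{definition}

The first lemma tells us which digits should be fixed next.

\begin{lemma}
\label{lemma tight}
Let $B_1,\ldots,B_r$ be a minimal admissible family for $V\ne0$.
Then there is a tight subgroup $W<V$ such that $V(B)\le W$ for every $i\in I(W)$ and every box $B\subsetneq B_i$.
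\end{lemma}
\begin{proof}
Let $W$ and $X$ be tight.
Since $I(W\cap X)=I(W)\cup I(X)$ and $I(W+X)\subseteq I(W)\cap I(X)$, we have
\begin{align*}
k\dim\frac V{W\cap X}+k\dim\frac V{W+X}&\le|I(W\cap X)|+|I(W+X)|\\
&\le|I(W)|+|I(X)|=k\dim\frac VW+k\dim\frac VX.
\end{align*}
The two ends are equal, so equality holds throughout.
Hence $W+X$ is tight and $I(W+X)=I(W)\cap I(X)$.

If $B\subsetneq B_i$ is a box, then replacing $B_i$ by $B$ can only remove the index $i$ from the sets $I(X)$.
So, by minimality, there is a tight subgroup $X$ with $i\in I(X)$ and $V(B)\le X$.
As $I(pV)\ne\varnothing$, some $B_i$ has more than one point, and it follows that there exist tight subgroups other than $V$.
Let $W$ be maximal among them.

Now let $i\in I(W)$ and $B\subsetneq B_i$, and take $X$ as above.
Then $W+X$ is tight, and $W+X\ne V$ because $i\in I(W+X)$.
By the maximality of $W$ we conclude that $V(B)\le X\le W$.
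\end{proof}

\begin{lemma}
\label{lemma bases}
Let $B_1,\ldots,B_r$ be admissible for $V$.
Then there exist disjoint subsets $J_1,\ldots,J_k$ of $\{1,\ldots,r\}$ and, for each $i$ in their union, an elementary difference $v_i$ of $B_i$, such that $(v_i)_{i\in J_s}$ maps to a basis of $V/pV$ for every $s$.
\end{lemma}
\begin{proof}
Let $E$ be the direct sum of $k$ copies of $V/pV$ and let $q=\dim E\le r$.
Let $S_i\subseteq E$ consist of the images of the elementary differences of $B_i$ in each of the $k$ summands.
Given $J\subseteq\{1,\ldots,r\}$, put $W=pV+\sum_{i\in J}V(B_i)$.
Then $I(W)$ is disjoint from $J$, so the span of $\bigcup_{i\in J}S_i$ has dimension
$$
q-k\dim(V/W)\ge q-|I(W)|\ge q-(r-|J|).
$$
By Lemma \ref{lemma rado} there is a basis of $E$ whose members come from sets $S_i$ with distinct indices.
Each member lies in one summand, so those lying in the $s$-th summand form a basis of it.
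We take $J_s$ to be the set of their indices.
\end{proof}

\begin{theorem}
\label{theorem coset}
If $B_1,\ldots,B_r$ is admissible for $V$, then $f(B_1)+\cdots+f(B_r)$ is a coset of $V$.
\end{theorem}
\begin{proof}
The sum is contained in a coset of $V$, so it suffices to show that it contains one.
We argue by induction on $|B_1|+\cdots+|B_r|$, for all $V$ simultaneously.
We may assume that $V\ne0$ and that the family is minimal.
Let $W$ be given by Lemma \ref{lemma tight}, put $e=\dim(V/W)\ge1$, and take $J_s$ and $v_i$ as in Lemma \ref{lemma bases}.

Each $J_s$ contains at least $e$ indices $i$ with $v_i\notin W$.
All these indices lie in $I(W)$, which has exactly $ke$ elements.
Hence each $J_s$ contains exactly $e$ of them, and together they make up $I(W)$.

For $i\in I(W)$, let $B_i^t$, with $t\in\F_p$, be the boxes that Lemma \ref{lemma key} attaches to $v_i$.
By the choice of $W$ we have $V(B_i^t)\le W$ for all $t$.
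So part (i) of that lemma provides $z_i\in M$ such that
\begin{equation}
\label{eq digits}
f(B_i^t)\subseteq z_i+tv_i+W\qquad\text{for all }t.
\end{equation}
We will replace each $B_i$ with $i\in I(W)$ by some $B_i^{t_i}$, and leave the other boxes unchanged.
All the new boxes then have variation contained in $W$.

Fix $s$, and number the indices so that $J_s=\{1,\ldots,m\}$ and $J_s\cap I(W)=\{1,\ldots,e\}$.
Then $v_1,\ldots,v_e$ map to a basis of $V/W$, and
$$
W=\langle pv_1,\ldots,pv_e,v_{e+1},\ldots,v_m\rangle.
$$
We choose $t_i\in\F_p$ and $v_i'\in V(B_i^{t_i})$ successively for $i=1,\ldots,e$, in such a way that
\begin{equation}
\label{eq generators}
W=\langle v_1',\ldots,v_i',pv_{i+1},\ldots,pv_e,v_{e+1},\ldots,v_m\rangle.
\end{equation}
Suppose that this has been done up to $i-1$, and put
$$
Y=pW+\langle v_1',\ldots,v_{i-1}',pv_{i+1},\ldots,pv_e,v_{e+1},\ldots,v_m\rangle.
$$
If $Y=W$, then any $t_i$ and $v_i'$ will do.
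Otherwise $|W:Y|=p$ and $pv_i\notin Y$.
By Lemma \ref{lemma key} (ii), there is then at most one $t\in\F_p$ with $V(B_i^t)\le Y$.
For any other value of $t_i$ we pick $v_i'\in V(B_i^{t_i})\setminus Y$, and \eqref{eq generators} holds.
Thus there are at least $p-1$ choices for $t_i$ at every step.
Consequently the set $C_s$ of all the elements $t_1v_1+\cdots+t_ev_e+W$ obtained in this way is a thick subset of $V/W$.

Make such choices independently for $s=1,\ldots,k$.
For each $s$, the subgroup $W$ then has a generating set with one element from the variation of each new box with index in $J_s$.
If $pW\le X\le W$, at least $\dim(W/X)$ of these generators lie outside $X$.
Since the sets $J_s$ are disjoint, the new family is admissible for $W$.
By induction and \eqref{eq digits}, the sum of the images of its boxes is the whole coset
$$
z+\sum_{i\in I(W)}t_iv_i+W,
$$
where $z\in M$ does not depend on the choices.
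Finally, $C_1+\cdots+C_k=V/W$ by Lemma \ref{lemma thick} (ii), so these cosets cover $z+V$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $N=w(G)$ and let $\lambda$ be the natural map onto $M=N/N'$.
The family consisting of $r=kd$ copies of $G^{\times n}$ is admissible for $M$.
By Theorem \ref{theorem coset}, every element of $N$ is a product of $kd$ values modulo $N'$.
In particular, the width is at most $kd$ if $N$ is abelian.

In general, by the Burnside Basis Theorem, $N$ is generated by $d$ values $u_1,\ldots,u_d$.
Given $u\in N$, choose a product $b$ of $kd$ values with $b^{-1}u\in u_1\cdots u_dN'$.
Conjugates of values are values, so $b^{-1}u$ is a product of $d$ values by Lemma \ref{lemma conjugates}.
Hence the width is at most $(k+1)d$.

If $p>2d$, then $j=1$ and $k=2$.
If $j\ge2$, then $3\cdot2^{j-1}\le4d$ by the minimality of $j$, and so
$$
k+1\le2\log_2(4d/3)+3<2\log_2d+4.
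$$
This completes the proof.
\end{proof}

\begin{remark}
\label{remark lower}
The following counting argument shows that Theorem A is not far from optimal.
Let $F$ be free of rank $2$, let $n\ge2$ and let $Q=F/\gamma_{n+1}(F)\gamma_n(F)^p$.
The torsion subgroup of the nilpotent group $Q$ is $\gamma_n(Q)$, which by Witt's formula is elementary abelian of rank $d\sim2^n/n$.
Thus $Q$ is residually a finite $p$-group, and it has a finite $p$-quotient $G$ with $\gamma_n(G)\cong\gamma_n(Q)$.
A $\gamma_n$-value in $G$ depends only on its arguments modulo the Frattini subgroup, so there are at most $p^{2n}$ values.
Hence the width of $\gamma_n$ in $G$ is at least $d/(2n)\sim d/(2\log_2d)$.
\end{remark}

\section{Proof of Theorem B: the width}
\label{section two}

For odd $p$, part (i) of Theorem B is the case $d=1$ of Theorem A.
So in this section $p=2$ and $M$ is cyclic.
Forbidding one digit may now leave no choice at all.
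We will see that when this happens there is a symmetry which restores the choice at the next digit.

We say that a box $B$ has \emph{level} $k$ if $V(B)=2^kM$.
A \emph{$k$-pair} consists of two boxes $B'$ and $B''$ of level $k+2$ such that $f(g')-f(g'')$ generates $2^kM$ for some, and hence for all, $g'\in B'$ and $g''\in B''$.

\begin{lemma}
\label{lemma pairs}
Let $B$ be a box of level $k$.
Then:
\begin{enumerate}
\item $B$ contains a box of level $k+1$.
\item $B$ contains the two boxes of a $k$-pair or of a $(k+1)$-pair.
\end{enumerate}
\end{lemma}
\begin{proof}
If $2^kM=0$, we can take all the boxes equal to $B$.
Otherwise, we may assume that no box properly contained in $B$ has level $k$.
Choose an elementary difference $v=f(ha,y)-f(a,y)$ of $B$ that generates $2^kM$, and let $B^0$ and $B^1$ be as in Lemma \ref{lemma key}.
Their variations lie in $2^{k+1}M$, and $2v\in V(B^0)+V(B^1)$.
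So one of them has level $k+1$, which proves (i).

Replacing $a$ by $ha$ interchanges the two boxes, so we may assume that $B^1$ has level $k+1$.
Any value of $f$ on $B^1$ differs from any value on $B^0$ by a generator of $2^kM$.
If $V(B^0)\ge2^{k+2}M$, then by (i) both $B^0$ and $B^1$ contain boxes of level $k+2$, and these form a $k$-pair.

Suppose then that $U=V(B^0)\le2^{k+3}M$, and let $f_0$ be a value of $f$ on $B^0$.
With $c$ as in \eqref{eq cocycle}, define a map $\sigma$ on $G^{\times n}$ by $\sigma(x,z)=(x,z)^{c(h,z)}$.
If two tuples have the same image and agree modulo $\gamma_s(G)$, then the conjugating tuples agree modulo $\gamma_s(G)$, and so the two tuples agree modulo $\gamma_{s+1}(G)$.
Hence $\sigma$ is a permutation.
It respects congruences modulo normal subgroups of $G$, so it maps boxes onto boxes.
By the observation following \eqref{eq cocycle}, it maps each of $B^0$ and $B^1$ onto itself.

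By \eqref{eq cocycle} we have $f(hx,z)=f(h,z)+f(\sigma(x,z))$ for every tuple $(x,z)$.
Let $g=(x,z)\in B^1$, and apply this identity to $(h^{-1}x,z)$ and to $(x,z)$.
As $(h^{\pm1}x,z)\in B^0$, we obtain
$$
f(g)\equiv f(h,z)+f_0\quad\text{and}\quad f_0\equiv f(h,z)+f(\sigma(g))\pmod U.
$$
Thus $f(\sigma(g))\equiv2f_0-f(g)\pmod U$ for all $g\in B^1$.

Now take a box $B'\subseteq B^1$ of level $k+2$.
Then $V(\sigma(B'))+U=2^{k+2}M$, so $\sigma(B')$ also has level $k+2$.
For $g\in B'$, the element $f(g)-f(\sigma(g))$ is congruent to $2(f(g)-f_0)$ modulo $U$, and hence generates $2^{k+1}M$.
So $B'$ and $\sigma(B')$ form a $(k+1)$-pair.
\end{proof}

\begin{proof}[Proof of Theorem B \textup{(i)} for $p=2$]
Take $M=w(G)$.
Given three $k$-pairs and five boxes of level $k+1$, consider the sums $f(g_1)+\cdots+f(g_8)$ with one argument from the union of each pair and one from each of the five boxes.
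These sums lie in one coset of $2^kM$, and we claim that they fill it.
This is clear if $2^kM=0$, and we use reverse induction on $k$.

By Lemma \ref{lemma pairs} (ii), three of the five boxes contain $l$-pairs for the same $l\in\{k+1,k+2\}$.
Using Lemma \ref{lemma pairs} (i), shrink the other two boxes, and also both members of each $k$-pair, to boxes of level $l+1$.
If we select one member from each $k$-pair, we are left with three $l$-pairs and five boxes of level $l+1$, and by induction the corresponding sums fill a coset of $2^lM$.
Changing the selection in one pair translates this coset by a generator of $2^kM$.
In a cyclic group of order at most $4$, the subset sums of any three generators cover the group.
Applying this to $2^kM/2^lM$ proves the claim.

The box $G^{\times n}$ has level $0$, so for some $k\le1$ it contains a $k$-pair and a box of level $k+1$.
Hence the sums of eight values cover a coset of $2M$.
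Since both $0$ and some generator of $M$ are values, nine values suffice for all of $M$.
\end{proof}

\section{Proof of Theorem B: large primes}
\label{section large}

For $H\trianglelefteq G$, let $\Delta(H)$ be the sum of the variations of all $H$-boxes.
By \eqref{eq cocycle} and the equality $f(1,y)=0$, this subgroup is generated by the elements $f(h,y)$ with $h\in H$, in all positions.
We will show that if $p>n$, then all the digits that belong to one factor of the derived series of $G$ can be fixed at once.

Recall that a map between abelian groups has \emph{degree at most $m$} if all its $(m+1)$-fold differences vanish.

\begin{lemma}
\label{lemma polynomial}
Let $H\trianglelefteq G$ and $h\in H$.
For every position and every tuple $(a,y)$, the map $t\mapsto f(h^ta,y)$ from $\Z$ to $M/\Delta(H')$ has degree at most $n$.
\end{lemma}
\begin{proof}
Modulo $\Delta(H')$, the map $f$ induces a map $\bar f$ on $(G/H')^{\times n}$, which still satisfies \eqref{eq cocycle}.
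Put $A=H/H'$.
For a set $S$ of positions, let $A^S$ be the group of tuples with entries in $A$ that are trivial outside $S$.
We prove by induction on $|S|$ that if the entries of a tuple $g$ outside $S$ lie in $A$, then the map $u\mapsto\bar f(gu)$ on $A^S$ has degree at most $|S|$.
The lemma follows from the case $|S|=n$.

The case $S=\varnothing$ is trivial.
Let $j\in S$ and $b\in A$.
By \eqref{eq cocycle}, multiplying the $j$-th entry of $u$ by $b$ increases $\bar f(gu)$ by $\bar f(g^*(u))$, where $g^*(u)$ has entry $b^{c_j(gu)}$ in position $j$ and entry $(g_iu_i)^{c_i(gu)}$ in each position $i\ne j$.
Since $A$ is abelian and normal, the entries of $g^*(u)$ outside $S\setminus\{j\}$ lie in $A$ and do not depend on $u$.
For the same reason, $u\mapsto\omega(g)^{-1}\omega(gu)$ is a homomorphism from $A^S$ to $A$ for every word $\omega$.
Therefore $g^*(u)=g^*(1)\theta(u)$ for some homomorphism $\theta:A^S\to A^{S\setminus\{j\}}$.
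By induction, $u\mapsto\bar f(g^*(u))$ has degree at most $|S|-1$.
So the differences of $u\mapsto\bar f(gu)$ along a generating set of $A^S$ have degree at most $|S|-1$, as required.
\end{proof}

The next lemma plays the role of the Schwartz--Zippel bound for multilinear forms.

\begin{lemma}
\label{lemma nonzero}
Let $U\le M$ and let $\varphi:G^{\times m}\to M/U$ be obtained from $f$ by fixing $n-m$ entries.
Suppose that $\varphi$ is not identically zero, and that it does not change when the fixed entries are replaced by arbitrary conjugates.
Then $\varphi$ is non-zero on a proportion at least $(1-1/p)^m$ of $G^{\times m}$.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial.
If $m\ge1$, then $\varphi$ takes the value $0$, so it is not constant.
Choose $H\trianglelefteq G$ minimal such that $\varphi$ is non-constant on some coset of $H^{\times m}$.
Then $\varphi$ is constant on the cosets of $[H,G]^{\times m}$.
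Hence \eqref{eq cocycle} gives
$$
\varphi(ha,y)=\varphi(h,y)+\varphi(a,y)\qquad\text{for all }h\in H,
$$
in each of the $m$ free positions.
So we can choose a position and $h\in H$ such that $\psi(y)=\varphi(h,y)$ is not identically zero.
The conjugates of $h$ lie in $h[H,G]$, so $\psi$ satisfies the hypotheses of the lemma with $m-1$ free entries.
If $\psi(y)\ne0$, then $\varphi(h^ta,y)=\varphi(a,y)+t\psi(y)$ vanishes on a proportion at most $1/p$ of each coset $\langle h\rangle a$.
The result follows by induction.
\end{proof}

From now on $M$ is cyclic.
Put $M_i=\Delta(G^{(i)})$.
An immediate induction on $w$ gives $G^{(n-1)}\le w(G)$, so $G^{(n)}\le w(G)'\le\ker\lambda$ and
$$
M=M_0\ge M_1\ge\cdots\ge M_n=0.
$$
Let $T$ be the set of indices $i<n$ with $M_i\ne M_{i+1}$.
For $i\in T$, choose a normal subgroup $H_i$ of $G$ that is minimal subject to $H_i\le G^{(i)}$ and $\Delta(H_i)=M_i$.
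Then $\Delta([H_i,G])\le pM_i$, so by \eqref{eq cocycle} we have, in every position,
\begin{equation}
\label{eq additive}
f(ha,y)\equiv f(h,y)+f(a,y)\pmod{pM_i}\qquad\text{for all }h\in H_i.
\end{equation}
Choose a position $j_i$ and $h_i\in H_i$ such that $f(h_i,y)\notin pM_i$ for some $y$.
We say that a tuple $(a,y)$, written with respect to position $j_i$, is \emph{$i$-regular} if $f(h_i,y)\notin pM_i$.
This does not depend on $a$.
A tuple is \emph{regular} if it is $i$-regular for all $i\in T$.

\begin{lemma}
\label{lemma regular}
With the notation above:
\begin{enumerate}
\item The proportion of tuples that are not regular is at most $n(n-1)/p$.
\item Let $p>n$, let $i\in T$ and put $q=|M_i:M_{i+1}|$.
If $(a,y)$ is $i$-regular, then $t\mapsto f(h_i^ta,y)-f(a,y)$ induces a bijection from $\Z/q\Z$ to $M_i/M_{i+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\Delta([H_i,G])\le pM_i$, Lemma \ref{lemma nonzero} applies to $y\mapsto f(h_i,y)$ modulo $pM_i$.
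So a proportion at most $(n-1)/p$ of the tuples fail to be $i$-regular, and (i) follows because $|T|\le n$.

For (ii), put $F(t)=f(h_i^ta,y)-f(a,y)\in M_i$.
As $\Delta(H_i')\le M_{i+1}$, Lemma \ref{lemma polynomial} and Newton's interpolation formula give
$$
F(t)\equiv\sum_{s=1}^n\binom ts b_s\pmod{M_{i+1}},
$$
where $b_s$ is the $s$-th difference of $F$ at $0$.
By \eqref{eq additive} we have $F(t)\equiv tf(h_i,y)$ modulo $pM_i$.
Hence $b_1$ generates $M_i$, and $b_s\in pM_i$ for $s\ge2$.
Since $s\le n<p$, the integer $\binom ts-\binom{t'}s$ is divisible by every power of $p$ that divides $t-t'$.
It follows that $F(t)\equiv F(t')\pmod{M_{i+1}}$ if and only if $q$ divides $t-t'$.
\end{proof}

We can now show that $f$ is almost equidistributed.

\begin{theorem}
\label{theorem distribution}
If $M$ is cyclic, then for every subset $Y$ of $M$ we have
$$
\left|\frac{|f^{-1}(Y)|}{|G|^n}-\frac{|Y|}{|M|}\right|\le\frac{n(n-1)}p.
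$$
\end{theorem}
\begin{proof}
We may assume that $p>n$, since otherwise the right-hand side is at least $1$.
Fix $z\in M$.
For $0\le i\le n$, let $\Omega_i$ be the set of tuples $g$ that satisfy $f(g)\equiv z\pmod{M_i}$ and are $l$-regular for all $l\in T$ with $l<i$.
If $i<n$ and $i\notin T$, then $\Omega_{i+1}=\Omega_i$.

Let $i\in T$, and let $\langle h_i\rangle$ act on tuples by left multiplication in position $j_i$.
This action does not change $f$ modulo $M_i$, and it preserves $i$-regularity.
It also preserves $l$-regularity for $l\in T$ with $l<i$, because $M_i\le pM_l$.
Hence the $i$-regular tuples in $\Omega_i$ form a union of orbits.
By Lemma \ref{lemma regular} (ii), a proportion $1/|M_i:M_{i+1}|$ of each of these orbits lies in $\Omega_{i+1}$.
So $|\Omega_{i+1}|\le|\Omega_i|/|M_i:M_{i+1}|$.

We conclude that $|\Omega_n|\le|G|^n/|M|$.
Since $\Omega_n$ is the set of regular tuples mapped to $z$, Lemma \ref{lemma regular} (i) gives
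$$
\frac{|f^{-1}(Y)|}{|G|^n}\le\frac{|Y|}{|M|}+\frac{n(n-1)}p.
$$
The same inequality for $M\setminus Y$ gives the lower bound.
\end{proof}

If the positions $j_i$ differ, then fixing the digits in one factor $M_i/M_{i+1}$ may destroy regularity for a later one.
For polynilpotent words a single position is enough.

\begin{lemma}
\label{lemma first}
Let $w$ be polynilpotent and let $H\trianglelefteq G$.
Then every $w$-value with an argument in $H$ lies in the subgroup $w[H]$ generated by the $w$-values whose first argument is in $H$.
\end{lemma}
\begin{proof}
This is trivial for a variable.
Let $w=[v_1,\ldots,v_r]$, where $r\ge2$ and the $v_i$ are copies of a polynilpotent word $v$.
Put $N=v(G)$ and $X=v[H]$.
If two subgroups are generated by normal subsets of $G$, then their commutator subgroup is generated by the commutators of elements of these subsets.
Hence $w[H]=[X,{}_{r-1}\,N]$.
If an argument of $v_i$ lies in $H$, then by induction the value of $v_i$ lies in $X$.
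For $i=1$ we are done.
For $i\ge2$ the value of $w$ lies in $[\gamma_{i-1}(N),X,{}_{r-i}\,N]$, which is contained in $[X,{}_{r-1}\,N]$ by the Three Subgroup Lemma.
\end{proof}

\begin{theorem}
\label{theorem onto}
Suppose that $w$ is polynilpotent, $M$ is cyclic and $p>n(n-1)$.
Then there exists $y\in G^{\times(n-1)}$ such that $M=\{f(a,y)\mid a\in G\}$, where $a$ is in the first position.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma first}, $\Delta(H_i)$ is generated by the values of $f$ with first argument in $H_i$.
So we can take $j_i=1$ for all $i\in T$.
Then the regularity of $(a,y)$ depends only on $y$, and by Lemma \ref{lemma regular} (i) we can fix $y$ for which it holds.
Note that $p>n$.
Let $z\in M$.
If $i\in T$ and $f(a,y)\equiv z\pmod{M_i}$, then by Lemma \ref{lemma regular} (ii) we have $f(h_i^ta,y)\equiv z\pmod{M_{i+1}}$ for some $t$.
Going through the indices of $T$ in increasing order, we reach $z$.
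\end{proof}

\begin{proof}[Proof of Theorem B \textup{(ii)} and \textup{(iii)}]
Part (ii) is Theorem \ref{theorem distribution} with $M=w(G)$ and $Y=G_w$.

For (iii), note that the cyclic $p$-group $w(G)$ is generated by one value $z=[a,b]$, with $a\in G_\alpha$ and $b\in G_\beta$.
Suppose first that $m\ge2$, so that $\alpha(G)\le G'$.
The automorphism group of $w(G)$ is abelian, so $G'$ centralizes $w(G)$.
Hence $x\mapsto[x,b]$ is an epimorphism from $\alpha(G)$ onto $w(G)$.
The result follows by applying Theorem \ref{theorem onto} to the word $\alpha$ and this epimorphism.

If $m=1$, write $z^a=z^e$ with $e\equiv1\pmod p$.
Then $[a^t,b]=z^{1+e+\cdots+e^{t-1}}$ for $t\ge1$.
Since $p$ is odd, the difference of the exponents for $t$ and $t'$ has the same $p$-adic valuation as $t-t'$.
So these commutators run over all of $\langle z\rangle$.
\end{proof}

\section{Proof of Theorem C}
\label{section pro}

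We use the usual compactness argument, as in \cite{HM}.

\begin{proof}[Proof of Theorem C]
Let $G$ be a pro-$p$ group.
For every open normal subgroup $U$ we have $w(G/U)=w(G)U/U$, so the hypotheses on $w(G)$ pass to $G/U$.

Let $s$ be the integer part of the relevant bound in Theorem A or Theorem B (i), and let $X\subseteq w(G)$ be the set of products of $s$ values of $w$.
Then $X$ is a continuous image of a compact space, so it is closed.
By the finite case, $w(G)\subseteq XU$ for all $U$.
Hence $w(G)=X$.

For Theorem B (iii), write $X_y=\{w(g,y)\mid g\in G\}$ for $y\in G^{\times(n-1)}$, and let $Y_U$ be the set of all $y$ with $w(G)\subseteq X_yU$.
Each $Y_U$ is a union of cosets of $U^{\times(n-1)}$, so it is closed, and it is non-empty by the finite case.
Moreover, $Y_{U_1\cap U_2}\subseteq Y_{U_1}\cap Y_{U_2}$.
By compactness, some $y$ lies in every $Y_U$.
Since $X_y$ is closed, we conclude that $X_y=w(G)$.
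\end{proof}

\end{document}
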